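\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\dim_{\mathrm{A}}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}}
\DeclareMathOperator*{\essinf}{essinf}

\title{A short proof of the nonlinear projection theorem\\ for Assouad dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Fraser's nonlinear projection theorem for Assouad dimension. The main observation is that a minimal finite set violating the inequality which defines Assouad dimension automatically satisfies a Frostman condition. This produces a tangent of full Hausdorff dimension in a few lines, and the nonlinearity is then handled by one application of the fundamental theorem of calculus. The argument applies to $C^1$ maps with no assumption on their rank. It also recovers Fraser's theorem on distance sets.
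\end{abstract}

\section{Introduction}

A projection theorem says that most members of a family of maps send a given set to an image which is as large as one could reasonably expect. The model is the theorem of Marstrand \cite{marstrand} and Mattila \cite{mattila}. Let $G(n,m)$ be the space of $m$-dimensional subspaces of $\R^n$, let $\pi_V$ be the orthogonal projection onto a subspace $V$, and let $\hd$ denote Hausdorff dimension. If $F\subseteq\R^n$ is a Borel set, then
\begin{equation}\label{mm}
\hd\pi_V(F)=\min\{\hd F,\,m\}
\end{equation}
for almost every $V$ with respect to the invariant measure on $G(n,m)$.

For the Assouad dimension $\ad$, one half of \eqref{mm} survives: every non-empty $F\subseteq\R^n$ satisfies
\begin{equation}\label{linear}
\ad\pi_V(F)\geq\min\{\ad F,\,m\}
\end{equation}
for almost every $V$. This is due to Fraser and Orponen \cite{FO} in the plane and to Fraser \cite{fraserdist} in general. Orponen \cite{orponen} showed that in the plane the exceptional directions form a set of Hausdorff dimension zero. Motivated by the nonlinear theory of Peres and Schlag \cite{PS}, Fraser \cite{fraser} then proved a theorem which transfers bounds of this kind to families of nonlinear maps, and applied it to pinned distances, radial projections and sum-product estimates. Our purpose is to simplify the proof of that theorem, stated below as Theorem \ref{main}.

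The proof in \cite{fraser} has three ingredients. Two are quoted: passing to a tangent does not increase Assouad dimension \cite{MT}, and some tangent to $F$ has Hausdorff dimension $\ad F$ \cite{furstenberg,KOR}. The third, \cite[Proposition 4.4]{fraser}, says that a suitable orthogonal projection of this tangent is a tangent to the nonlinear image of $F$. It takes four lemmas, in which local right inverses of the nonlinear map are built from its level sets using the implicit function theorem, shown to be uniformly bi-Lipschitz, and used to compare the map with an orthogonal projection.

We keep Fraser's idea of comparing the nonlinear image with a linear image of a tangent, and make two changes. First, we magnify the image where it lies instead of pulling it back to the domain. No inverses are then needed, and the four lemmas are replaced by the single formula \eqref{ftc}. Second, we construct the large tangent directly. Its existence is usually proved by ergodic theory, or by pigeonholing over nested cubes and taking limits of measures. Here it comes from choosing a minimal counterexample. The whole proof is in Section \ref{proofs}, and it includes proofs of both ingredients which were quoted in \cite{fraser}.

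Both steps have precedents. Linearising on small balls is a familiar way to treat $C^1$ images; see, for example, Hochman and Shmerkin \cite{HS}. Extracting a non-concentrated piece of a set by an extremal choice is the idea behind the two-ends reduction in the Kakeya problem, which goes back to Wolff \cite{wolff}, and Cohen, Pohoata and Zakharov \cite{CPZ} use a related selection for finite point sets. Our passage to the limit is the usual argument for upper semicontinuity of Hausdorff content, a property applied to tangents by K\"aenm\"aki and Rutar \cite{KR}. General references are \cite{falconer} for fractal geometry, \cite{survey} for projections and \cite{book} for Assouad dimension.

We finish the introduction with the definition, which we shall use directly. Write $|X|$ for the diameter of $X$, $\#X$ for its cardinality, and $B(x,R)$ for a closed ball. By a \emph{configuration} we mean a finite set $X$ with at least two points. Its \emph{spread} is
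\[
\Delta(X)=\frac{|X|}{\min\{|x-y|:x,y\in X,\ x\neq y\}}\geq1,
\]
which is unchanged by translation and scaling. Then
\begin{equation}\label{def}
\ad F=\inf\Big\{\alpha\geq0:\ \frac{\#X}{\Delta(X)^\alpha}\text{ is bounded over configurations }X\subseteq F\Big\}.
\end{equation}
This classical formulation (see \cite{luk}) agrees with the one in \cite{fraser}, which asks that $F\cap B(x,R)$ can be covered by $O((R/r)^\alpha)$ sets of diameter $r$, uniformly in $x\in F$ and $0<r<R$. Indeed, given such covers and a configuration $X\subseteq F$, take $x\in X$, $R=|X|$ and $r$ equal to half the least distance in $X$; each covering set then contains at most one point of $X$. Conversely, an $(r/2)$-separated configuration in $F\cap B(x,R)$ has spread at most $4R/r$, and the balls of radius $r/2$ about a maximal $(r/2)$-separated subset form a cover. We freely use the elementary facts that $\ad$ is monotone, bi-Lipschitz invariant and at least $\hd$, and that $\ad(A\cup B)=\max\{\ad A,\ad B\}$.

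\section{The nonlinear projection theorem}

We write $J_zf$ for the derivative of a map $f$ at $z$. The setting is that of \cite[Definition 2.1]{fraser}.

\begin{defn}\label{family}
Let $\mu$ be a Borel measure on a metric space $\Omega$, and let $\mathbb{P}$ be a Borel measure on $G(n,m)$, where $m\geq1$. The triple $(\{\Pi_t:t\in\Omega\},\mu,\mathbb{P})$ is a \emph{generalised family of projections of $\R^n$ of rank $m$} when the following hold.
\begin{enumerate}
\item Each $\Pi_t$ is a map from $\R^n$ to $\R^n$.
\item Given any $z\in\R^n$, for $\mu$ almost every $t$ there is a neighbourhood of $z$ on which $\Pi_t$ is $C^1$ with derivative of rank $m$.
\item Given any $z\in\R^n$, the almost everywhere defined map $T_z:\Omega\to G(n,m)$, $T_z(t)=\ker(J_z\Pi_t)^\perp$, satisfies $\mu\circ T_z^{-1}\ll\mathbb{P}$.
\end{enumerate}
\end{defn}

\begin{thm}[{Fraser \cite[Theorem 2.2]{fraser}}]\label{main}
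If $(\{\Pi_t:t\in\Omega\},\mu,\mathbb{P})$ is as in Definition \ref{family} and $F\subseteq\R^n$ is non-empty and bounded, then $\mu$ almost every $t\in\Omega$ satisfies
\[
\ad\Pi_t(F)\ \geq\inf_{\substack{E\subseteq\R^n:\\ \hd E=\ad F}}\ \essinf_{V\sim\mathbb{P}}\ \ad\pi_V(E).
\]
\end{thm}

Our proof allows the infimum to be restricted to compact sets $E$. The most familiar case of the theorem therefore follows straight from \eqref{mm}.

\begin{cor}[{\cite[Corollary 2.3]{fraser}}]
If, in Theorem \ref{main}, $\mathbb{P}$ is the invariant measure on $G(n,m)$, then $\ad\Pi_t(F)\geq\min\{\ad F,\,m\}$ for $\mu$ almost every $t$.
\end{cor}

\begin{proof}
For compact $E$ with $\hd E=\ad F$, \eqref{mm} gives $\ad\pi_V(E)\geq\hd\pi_V(E)=\min\{\ad F,\,m\}$ for $\mathbb{P}$ almost every $V$.
\end{proof}

We deduce Theorem \ref{main} from the following statement, which involves no measures and no condition on the rank. For maps of constant rank it is implicit in \cite{fraser}.

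\begin{thm}\label{pointwise}
Let $F\subseteq\R^n$ be non-empty and bounded. There are a point $z\in\overline{F}$ and a non-empty compact set $E\subseteq\R^n$ with $\hd E=\ad E=\ad F$ such that every map $f:\R^n\to\R^d$ which is $C^1$ in a neighbourhood of $z$ satisfies
\[
\ad f(F)\geq\ad\pi_V(E),\qquad\text{where } V=\ker(J_zf)^\perp.
\]
\end{thm}

Here $F$ need not be closed, and $f$ may be arbitrary away from $z$.

\section{Application to distance sets}

The results of \cite{fraser} on pinned distances, radial projections and sum-product estimates are derived from the statement of Theorem \ref{main}, so we do not repeat them. The theorem on the distance set
\[
D(F)=\{|x-y|:x,y\in F\}
\]
is instead derived from \cite[Proposition 4.4]{fraser}. We check in Section \ref{distproof} that Theorem \ref{pointwise} serves equally well. For $n\geq2$ and $s\in[0,n]$, set
\[
\theta(s,n)=\sup_{\substack{\emptyset\neq A\subseteq\R^n:\\ \ad A=s}}\hd\big\{V\in G(n,1):\ad\pi_V(A)<\min\{s,1\}\big\},
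\]
with the convention $\hd\emptyset=0$.

\begin{thm}[{Fraser \cite[Theorem 3.3]{fraser}}]\label{dist}
If $F\subseteq\R^n$ is non-empty and $s=\ad F$, then
\[
\ad D(F)\geq\min\{s-\theta(s,n),\,1\}.
\]
\end{thm}

Orponen's theorem \cite[Theorem 1.1]{orponen} on the exceptions to \eqref{linear} says that $\theta(s,2)=0$ for all $s$. In the plane one thus obtains $\ad D(F)\geq\min\{\ad F,\,1\}$.

\section{Proofs of the projection theorems}\label{proofs}

\subsection{Tangents}

A very weak notion of tangent is enough for us.

\begin{defn}\label{tangent}
Let $E,F\subseteq\R^n$ be non-empty. We say that $E$ is a \emph{tangent} to $F$, with \emph{centres} $z_k\in\R^n$ and \emph{scales} $r_k>0$, if for every $x\in E$ there are points $y_k\in F$ such that $(y_k-z_k)/r_k\to x$ as $k\to\infty$.
\end{defn}

The estimate of Mackay and Tyson \cite[Proposition 6.1.5]{MT} now amounts to the continuity of the spread.

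\begin{lma}\label{small}
If $E$ is a tangent to $F$, then $\ad E\leq\ad F$.
\end{lma}

\begin{proof}
Suppose that $\#Y\leq C\Delta(Y)^\alpha$ for all configurations $Y\subseteq F$, and let $X\subseteq E$ be a configuration. For each $x\in X$ choose $y_k(x)\in F$ as in Definition \ref{tangent}, and put $Y_k=\{y_k(x):x\in X\}$. Since $|y_k(x)-y_k(x')|/r_k\to|x-x'|$ for all $x,x'\in X$, we have $\#Y_k=\#X$ for large $k$, and $\Delta(Y_k)\to\Delta(X)$. Hence $\#X\leq C\Delta(X)^\alpha$.
\end{proof}

\subsection{Minimal configurations give large tangents}

The next lemma is a version of the theorem of Furstenberg \cite{furstenberg} and K\"aenm\"aki, Ojala and Rossi \cite[Proposition 5.7]{KOR}. The proof shows that the tangent has $s$-dimensional Hausdorff content at least $1$, a refinement obtained from that theorem in \cite{KR}.

We use the standard fact that any sequence of non-empty compact subsets of $B(0,1)$ has a subsequence converging in the Hausdorff metric to a non-empty compact set. If $E_k\to E$ in this metric, then each point of $E$ is a limit of points $x_k\in E_k$, and each open set containing $E$ contains $E_k$ for all large $k$.

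\begin{lma}\label{large}
Let $F\subseteq\R^n$ be non-empty and let $s=\ad F$. Then $F$ has a compact tangent $E$ with $\hd E=\ad E=s$. If $F$ is bounded, then the scales and centres can be chosen so that $r_k\to0$ and $z_k\to z$ for some $z\in\overline{F}$.
\end{lma}

\begin{proof}
If $s=0$, take $E=\{0\}$, $r_k=1/k$ and $z_k=z$ for any $z\in F$. Otherwise choose $s_k\in(0,s)$ with $s_k\to s$. By \eqref{def}, for each $k\geq1$ there is a configuration $X_k\subseteq F$ with
\begin{equation}\label{violate}
\#X_k>k\,\Delta(X_k)^{s_k}.
\end{equation}
If $F$ is bounded we also require $|X_k|\leq1/k$. This is possible because $F$ is then a finite union of sets of diameter at most $1/k$, one of which has Assouad dimension $s$. Passing to a subset, we may assume that $X_k$ is \emph{minimal}, meaning that no configuration properly contained in it satisfies \eqref{violate}.

Pick $z_k\in X_k$ and put $r_k=|X_k|$. The set $E_k=(X_k-z_k)/r_k$ lies in $B(0,1)$, has diameter $1$, and is again a minimal configuration satisfying \eqref{violate}. We claim that every bounded set $U\subseteq\R^n$ satisfies
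\begin{equation}\label{frostman}
\frac{\#(E_k\cap U)}{\#E_k}\leq|U|^{s_k}+\frac1k.
\end{equation}
Let $Y=E_k\cap U$. If $\#Y\leq1$, the claim holds because $\#E_k>k$. If $Y=E_k$, it holds because $|U|\geq1$. In the remaining case $Y$ is a configuration properly contained in $E_k$. Its least distance is at least that of $E_k$, so $\Delta(Y)\leq|U|\,\Delta(E_k)$. Minimality and \eqref{violate} now give
\[
\#Y\leq k\,\Delta(Y)^{s_k}\leq|U|^{s_k}\,k\,\Delta(E_k)^{s_k}\leq|U|^{s_k}\,\#E_k,
\]
which proves \eqref{frostman}.

Let $k\to\infty$ along a subsequence for which $E_k$ converges to a compact set $E$ and, if $F$ is bounded, $z_k$ converges to a point $z\in\overline F$. Then $E$ is a tangent to $F$ with centres $z_k$ and scales $r_k$. If bounded open sets $U_1,\dots,U_N$ cover $E$, then they cover $E_k$ for large $k$, and \eqref{frostman} yields
\[
1\leq\sum_{i=1}^N|U_i|^{s_k}+\frac Nk\ \longrightarrow\ \sum_{i=1}^N|U_i|^s.
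\]
The Hausdorff measure of a compact set can be computed using finite open covers, so $\mathcal{H}^s(E)\geq1$. Together with Lemma \ref{small}, this gives $s\leq\hd E\leq\ad E\leq s$.
\end{proof}

\subsection{Derivatives carry tangents to tangents}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Take $E$, $z_k\to z$ and $r_k\to0$ from Lemma \ref{large}. Let $f$ be $C^1$ near $z$, and write $L=J_zf$. Given $x\in E$, choose $y_k\in F$ with $(y_k-z_k)/r_k\to x$. Both $y_k$ and $z_k$ tend to $z$. So for large $k$ we may integrate along the segment joining them, and continuity of the derivative at $z$ gives
\begin{equation}\label{ftc}
\frac{f(y_k)-f(z_k)}{r_k}=\bigg(\int_0^1J_{z_k+u(y_k-z_k)}f\,du\bigg)\frac{y_k-z_k}{r_k}\ \longrightarrow\ Lx.
\end{equation}
Thus $L(E)$ is a tangent to $f(F)$, with centres $f(z_k)$ and scales $r_k$, and Lemma \ref{small} gives $\ad f(F)\geq\ad L(E)$. Finally, let $V=(\ker L)^\perp$. Then $L(E)=L(\pi_V(E))$, and $L$ is injective, hence bi-Lipschitz, on $V$. Therefore $\ad L(E)=\ad\pi_V(E)$.
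\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $z$ and $E$ from Theorem \ref{pointwise}; they depend only on $F$. Let
\[
\lambda=\essinf_{V\sim\mathbb{P}}\ \ad\pi_V(E),
\]
so that $\mathcal{N}=\{V\in G(n,m):\ad\pi_V(E)<\lambda\}$ is $\mathbb{P}$-null. By conditions 2 and 3 of Definition \ref{family} at the point $z$, for $\mu$ almost every $t$ the map $\Pi_t$ is $C^1$ near $z$ and $T_z(t)\in G(n,m)\setminus\mathcal{N}$. For each such $t$, Theorem \ref{pointwise} gives
\[
\ad\Pi_t(F)\geq\ad\pi_{T_z(t)}(E)\geq\lambda.
\]
Since $E$ is compact and $\hd E=\ad F$, this proves the theorem, even with the infimum restricted to compact sets. \qed

\section{Proof of Theorem \ref{dist}}\label{distproof}

We follow the dichotomy in \cite[Section 5]{fraser}. We may assume that $s>0$. Write $\theta=\theta(s,n)$. By Lemma \ref{large}, $F$ has a compact tangent $K$ with $\hd K=\ad K=s$. Directly from Definition \ref{tangent}, $D(K)$ is a tangent to $D(F)$, with the same scales and with centres $0$. By Lemma \ref{small} it is therefore enough to bound $\ad D(K)$ from below.

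Apply Theorem \ref{pointwise} to $K$, obtaining a point $z\in K$ and a set $E$ with $\ad E=s$. Let
\[
\Sigma=\big\{e\in S^{n-1}:\ad\pi_{\mathrm{span}(e)}(E)<\min\{s,1\}\big\}.
\]
The map $e\mapsto\mathrm{span}(e)$ is locally bi-Lipschitz, so $\hd\Sigma\leq\theta$.

\medskip
\noindent\emph{Case 1: some $x\in K\setminus\{z\}$ has $(x-z)/|x-z|\notin\Sigma$.} The map $f(y)=|y-x|$ is $C^1$ near $z$, with $\ker(J_zf)^\perp=\mathrm{span}(x-z)$, and $f(K)\subseteq D(K)$. Theorem \ref{pointwise} gives $\ad D(K)\geq\min\{s,1\}$.

\medskip
\noindent\emph{Case 2: there is no such $x$.} Then $K\setminus\{z\}$ lies in the image of the bounded set $\Sigma\times D(K)$ under the map $(e,u)\mapsto z+ue$, which is Lipschitz on that set. Recall the product inequality $\hd(A\times B)\leq\hd A+\ubd B$ for bounded sets $A$ and $B$ \cite[Chapter 7]{falconer}, where the upper box dimension $\ubd B$ is at most $\ad B$. It gives
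\[
s=\hd K\leq\hd\big(\Sigma\times D(K)\big)\leq\theta+\ad D(K).
\]

In both cases $\ad D(K)\geq\min\{s-\theta,\,1\}$. \qed

\end{document}
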